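\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\ek}{\cur{E}_K}
\newcommand{\ekd}{\cur{E}_K^\dagger}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
\newcommand{\tate}[1]{\langle #1 \rangle}
\newcommand{\weak}[1]{\langle #1\rangle^\dagger}
\newcommand{\Norm}[1]{\Vert #1\Vert}
\newcommand{\norm}[1]{\vert #1\vert}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
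\DeclareMathOperator{\Res}{Res}

\title{Rigid cohomology over Laurent series fields:\\ A short proof of base change for smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Lazda and P\'al that the $\ekd$-valued rigid cohomology of a smooth curve over $k\lser{t}$, with coefficients in an overconvergent $F$-isocrystal, is a lattice in its $\ek$-valued rigid cohomology. We deduce it from a regularity statement for differential equations on a single closed annulus. No Robba ring or monodromy theorem over $\ekd$ is needed, and curves are lifted to characteristic zero by lifting one polynomial.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $k$ be a field of characteristic $p>0$. Berthelot's rigid cohomology of a variety over $k\lser{t}$ is a vector space over the Amice ring $\ek$. In \cite{rclsf1}, Lazda and P\'al defined a refinement with values over the bounded Robba ring $\ekd\subset\ek$, and the main theorem of \cite{rclsf2} (see also the book \cite{book}) compares the two theories for curves. Our purpose is to give a simpler proof of it.

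\begin{thrm}[\ref{curves}] Suppose that $X$ is a smooth curve over $k\lser{t}$ and $\cur{F}\in F\text{-}\mathrm{Isoc}^\dagger(X/\ekd)$, and write $\hat{\cur{F}}$ for the induced object of $F\text{-}\mathrm{Isoc}^\dagger(X/\ek)$. Then for every $i$ the natural map
$$ H^i_\rig(X/\ekd,\cur{F})\otimes_{\ekd}\ek\rightarrow H^i_\rig(X/\ek,\hat{\cur{F}}) $$
is bijective. In particular $H^i_\rig(X/\ekd,\cur{F})$ has finite dimension over $\ekd$.
\end{thrm}

The proof in \cite{rclsf2} is modelled on Kedlaya's finiteness theorem \cite{finiteness}. It constructs a Robba ring over $\ekd$, shows that its integral subring and the residue field of that subring are Henselian, describes their finite extensions, and proves a local monodromy theorem in this setting. This settles the case of $\A^1$. The passage to other curves uses semistable reduction and the cotangent complex to build a pushforward functor on $F$-isocrystals over $\ekd$. More recently, Liu \cite{liu} has extended the descent of unipotence behind this method to treat compactly supported cohomology in any dimension, and Qin \cite{qin} has used analytic stacks to recover overconvergence of cohomology with constant coefficients when $k$ is finite.

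Our starting point is that on $\A^1$ most of the theorem is a regularity statement: if $\nabla f$ is a finite $\ek$-linear combination of sections defined over $\ekd$, then so is $f$. This can be tested on one circle near infinity, and after pulling back along a cover, since a residue formula recovers $f$ from its pullback. The cover supplied by the classical monodromy theorem can be given by a polynomial with coefficients algebraic over $\ekd$, so no theory of covers over $\ekd$ is required. For general curves, we show that $X$ is locally a plane curve which is finite and \'etale over the $x$-axis. Any lift of its equation of the same shape gives a frame, and only a module with connection has to be pushed forward.

We take as known the foundations in \cite{rclsf1} and the classical theory over the complete field $\ek$, in particular the local monodromy and finiteness theorems. These are also inputs to \cite{rclsf2}, and no result of that paper is used here. We do keep two of its ideas. The first, due to Kedlaya \cite[\S5.3]{finiteness}, is to approximate an operator by polynomials in the connection built from $\prod_l(1-Z^2/l^2)$, and to interpolate between geometric convergence in one norm and exponential growth in another. He applies this to produce horizontal sections, whereas we apply it to integration. The second is to obtain surjectivity on $H^1$ from density.

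\section{Regularity of solutions on an annulus}

Throughout, $\cur{V}$ is a complete discrete valuation ring with uniformiser $\pi$, residue field $k$ (not assumed perfect) and fraction field $K$ of characteristic $0$, with $\norm{p}=1/p$. A lift of Frobenius to $\cur{V}\pow{t}$ is fixed. The field $\ek$ consists of the series $c=\sum_{i\in\Z}c_it^i$ over $K$ with bounded coefficients and $c_i\rightarrow0$ as $i\rightarrow-\infty$. It is complete for $\norm{c}=\sup_i\norm{c_i}$, with residue field $k\lser{t}$. For $0<\eta\leq1$ put
$$ \Norm{c}_\eta=\sup_i\,\norm{c_i}\eta^{\min(i,0)}\in[0,\infty]. $$
Then $\ekd$ is the set of $c$ with $\Norm{c}_\eta<\infty$ for some $\eta<1$. It is a dense Henselian subfield of $\ek$ \cite{matsuda}.

We will need to allow a finite extension $L^\dagger$ of $\ekd$. Since $\ekd$ is Henselian of characteristic $0$, the ring $L=L^\dagger\otimes_{\ekd}\ek$ is a field, namely the completion of $L^\dagger$. Fix a basis of $L^\dagger$ over $\ekd$, and for $c\in L$ let $\Norm{c}_\eta$ be the largest value of $\Norm{\cdot}_\eta$ on the entries of the matrix of multiplication by $c$.

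For $0\leq\alpha\leq\beta$ with $\beta>0$, let $L\tate{\alpha,\beta}$ be the Banach algebra of series $f=\sum_jf_ju^j$ over $L$ which converge on $\alpha\leq\norm{u}\leq\beta$. These are power series if $\alpha=0$, and Laurent series otherwise. We set
$$ \norm{f}=\sup_{j,\;\alpha\leq\rho\leq\beta}\norm{f_j}\rho^j,\qquad \Norm{f}_\eta=\sup_{j,\;\alpha\leq\rho\leq\beta}\Norm{f_j}_\eta\,\rho^j, $$
and extend these to vectors and matrices by taking maxima. Each $\Norm{\cdot}_\eta$ is ultrametric and submultiplicative, it does not increase as $\eta$ increases, and $\Norm{\cdot}_1$ is equivalent to $\norm{\cdot}$. Topological terms always refer to $\norm{\cdot}$.

\begin{defn} For $S=L\tate{\alpha,\beta}$, let $S^\dagger\subset S$ be the $L^\dagger$-subalgebra of those $f$ with $\Norm{f}_\eta<\infty$ for some $\eta<1$, and let $LS^\dagger\subset S$ be its $L$-linear span.
\end{defn}

Thus the dagger records overconvergence in $t$. The subring $S^\dagger$ is dense, since it contains all finite sums $\sum_j f_ju^j\in S$ with $f_j\in L^\dagger$. Comparing coefficients shows that $S^\dagger\otimes_{L^\dagger}L\cong LS^\dagger$, and likewise that $S\otimes_L\Omega\rightarrow\Omega\tate{\alpha,\beta}$ is injective for any complete extension $\Omega$ of $L$. Our tool for producing elements of $S^\dagger$ is a form of the three circles theorem.

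\begin{lem}\label{sum} Let $f_0,f_1,\ldots\in S$. Suppose that $\norm{f_m}\leq C\theta^m$ and $\Norm{f_m}_\eta\leq C^{m+1}$ for all $m$, for some $C>0$ and $0<\theta,\eta<1$. Then $\sum_mf_m\in S^\dagger$. In particular, if $h\in S^\dagger$ and $\norm{h}<1$, then $1-h$ is a unit of $S^\dagger$.
\end{lem}

\begin{proof} For $0<\epsilon<1$ we have $\Norm{f}_{\eta^\epsilon}\leq\Norm{f}_1^{1-\epsilon}\Norm{f}_\eta^\epsilon$, as one sees coefficient by coefficient. If $\epsilon$ is so small that $\theta^{1-\epsilon}C^\epsilon\leq1$, the numbers $\Norm{f_m}_{\eta^\epsilon}$ are therefore bounded. The series converges in $S$, hence coefficientwise, so its sum obeys the same bound. For the last statement take $f_m=h^m$.
\end{proof}

We can now prove the local form of our regularity statement.

\begin{prop}\label{local} Let $0<\alpha<r<\beta$, and put $S=L\tate{\alpha,\beta}$ and $T=L\tate{r,r}$. Let $D=u\partial_u+G$, where $G$ is an $n\times n$ matrix over $S^\dagger$. Suppose that for some complete extension $\Omega$ of $L$, the module $\Omega\tate{\alpha,\beta}^n$ has a basis on which $D$ acts by a nilpotent matrix with entries in $\Omega$. If $f\in S^n$ and $Df\in(LS^\dagger)^n$, then $f\in(LT^\dagger)^n$.
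\end{prop}

\begin{proof} Let $W$ be the $\Omega$-span of the given basis and let $N=D|_W$, so that $N^n=0$. Every $v\in\Omega\tate{\alpha,\beta}^n$ has a unique expansion $\sum_ju^jw_j$ with $w_j\in W$, and $D$ acts on $w_j$ as $j+N$. Up to constant factors, norms on the annulus and on the circle $\norm{u}=r$ can be computed from this expansion. Hence
\begin{equation}\label{decay} \norm{w_j}r^j\leq C\norm{v}\,\theta_0^{\norm{j}_\infty},\qquad \theta_0=\max(\alpha/r,\,r/\beta)<1, \end{equation}
where $\norm{j}_\infty$ is the usual absolute value, and $C$ denotes, here and below, a constant independent of $v$, $j$ and $m$. Define
$$ \Pi v=w_0,\qquad Qv=\sum_{j\neq0}u^j(j+N)^{-1}w_j. $$
Since $\norm{(j+N)^{-1}}\leq C\norm{j}_\infty^n$, these are continuous $\Omega$-linear maps to $\Omega\tate{r,r}^n$, and $v=\Pi v+QDv$.

\begin{claim} The operator $Q$ maps $(S^\dagger)^n$ into $(T^\dagger)^n$. \end{claim}

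Grant this for the moment. As $D$ preserves $(S^\dagger)^n$, the $L$-vector space $W_0=\Pi((LS^\dagger)^n)$ is contained in $(LT^\dagger)^n$. It is finite dimensional, because $W_0\otimes_L\Omega$ injects into $W$, and it is therefore closed. Since $S^\dagger$ is dense in $S$ we get $\Pi(S^n)=W_0$. Thus both terms of $f=\Pi f+QDf$ lie in $(LT^\dagger)^n$, as required.

To prove the claim, define polynomials $B_m,Q_m\in\mathbb{Q}[Z]$ for $m\geq0$ by
$$ B_m(Z)=\prod_{l=1}^m\Big(1-\frac{Z^2}{l^2}\Big)=\binom{Z-1}{m}\binom{-Z-1}{m},\qquad Q_m(Z)=\frac{(1-B_m(Z)^n)^n}{Z}. $$
Then $Q_m(N)=0$, since $Z^{2n-1}$ divides $Q_m$. If $0<\norm{j}_\infty\leq m$ then $B_m(j)=0$, so $B_m(j+N)^n=0$ and $Q_m(j+N)=(j+N)^{-1}$. Hence $Q_m(D)$ and $Q$ agree on the terms with $\norm{j}_\infty\leq m$.

To bound the other terms, note that for $a\in\Z$ the operator $\binom{a\pm N}{m}$ is the coefficient of $z^m$ in
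$$ (1+z)^a\sum_{i<n}\frac{(\pm N)^i}{i!}\log(1+z)^i. $$
Here $(1+z)^a\in\Z\pow{z}$, and the coefficients of $\log(1+z)$ in degrees at most $m$ have norm at most $m$. So $\norm{B_m(j+N)}\leq C(m+1)^{2n}$ for all $j$. Consequently $\norm{Q_m(j+N)}\leq C\norm{j}_\infty^{b}$ whenever $\norm{j}_\infty>m$, with $b=2n^3+n$. Fixing $\theta\in(\theta_0,1)$, we conclude from (\ref{decay}) that on the circle $\norm{u}=r$
$$ \norm{Qv-Q_m(D)v}\leq C\norm{v}\,\theta^m. $$

Now let $v\in(S^\dagger)^n$, and choose $\eta<1$ with $\Norm{v}_\eta$ and $\Norm{G}_\eta$ finite. The polynomial $(m!)^{2n^2}Q_m$ has integer coefficients and degree at most $2n^2m$, and $\norm{m!}\geq p^{-m}$. Therefore
$$ \Norm{Q_m(D)v}_\eta\leq\big(p\max(1,\Norm{G}_\eta)\big)^{2n^2m}\Norm{v}_\eta. $$
As $Q_0=0$, we have $Qv=\sum_{m\geq0}(Q_{m+1}(D)v-Q_m(D)v)$, and Lemma \ref{sum} shows that this lies in $(T^\dagger)^n$.
\end{proof}

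\section{Base change on the affine line}

Write $A_\rho=\ek\tate{0,\rho}$, now with variable $x$, and put
$$ A=\bigcup_{\rho>1}A_\rho,\qquad A^\dagger=\bigcup_{\rho>1}A_\rho^\dagger. $$
These are the rings usually denoted by $\ek\weak{x}$ and $\ekd\weak{x}$. By a $\nabla$-module over either of them we mean a finitely generated module $M$ with an additive map $\nabla:M\rightarrow M$ obeying the Leibniz rule for $\partial_x$. Its kernel and cokernel are written $H^0(M)$ and $H^1(M)$. The aim of this section is the following.

\begin{theo}\label{line} Let $M$ be a $\nabla$-module over $A^\dagger$, and suppose that $M'=M\otimes_{A^\dagger}A$ is the $\nabla$-module of an overconvergent $F$-isocrystal on $\A^1_{k\lser{t}}/\ek$. Then $H^i(M)\otimes_{\ekd}\ek\rightarrow H^i(M')$ is bijective for $i=0,1$.
\end{theo}

The hypothesis on $M'$ enters only through two classical theorems, neither of which involves $\ekd$. For curves the first goes back to Crew \cite{crew}, who deduced it from the second, then a conjecture. The second was also proved by Andr\'e \cite{andre} and Mebkhout \cite{mebkhout}.

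\begin{theo}[\cite{finiteness}, Theorem 1.2.1]\label{finite} The $\ek$-valued rigid cohomology groups of an overconvergent $F$-isocrystal on a separated $k\lser{t}$-scheme of finite type are finite dimensional. In particular this holds for $H^1(M')$.
\end{theo}

\begin{theo}[\cite{monodromy}, Theorem 6.12]\label{mono} There exist a complete discretely valued extension $\Omega$ of $\ek$, whose residue field $\kappa$ is algebraic over $k\lser{t}$, and a finite, separable, totally ramified extension $\kappa\lser{u}/\kappa\lser{x^{-1}}$, such that $M'$ becomes unipotent over the corresponding extension $\cur{R}'$ of the Robba ring over $\Omega$ in the variable $x^{-1}$.
\end{theo}

Let us recall what this means concretely. The extension $\cur{R}'$ is induced by the unique unramified extension of the bounded Robba ring over $\Omega$ with residue field $\kappa\lser{u}$. If $x^{-1}=\bar\gamma(u)$ has order $d$ in $u$, and $\gamma\in u^d\cur{O}_\Omega\pow{u}$ is any lift of $\bar\gamma$, then $\cur{R}'$ is the Robba ring over $\Omega$ in the variable $u$, with $x^{-1}$ mapping to $\gamma(u)$ (see \cite[Proposition 3.4]{matsuda}). Unipotence gives a basis of $M'\otimes\cur{R}'$ on which $u\partial_u$ acts by a nilpotent matrix over $\Omega$ \cite[Proposition 5.2.6]{finiteness}. All this persists if $\Omega$ is replaced by a finite extension. We use the freedom in choosing $u$ and $\gamma$ as follows.

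\begin{lem}\label{poly} We may take $\gamma$ to be a polynomial with coefficients in a finite extension $L^\dagger\subset\Omega$ of $\ekd$.
\end{lem}

\begin{proof} By separability the derivative $\bar\gamma'$ is non-zero, say of order $\delta$. Let $\bar\gamma_1$ be the polynomial obtained by truncating $\bar\gamma$ modulo $u^{2\delta+2}$. At $Z=u$, the polynomial $\bar\gamma_1(Z)-x^{-1}\in\kappa\pow{u}[Z]$ has order at least $2\delta+2$, and its derivative has order $\delta$. By Hensel's lemma it has a root congruent to $u$ modulo $u^{\delta+2}$. Taking this root as our uniformiser, we may assume that $\bar\gamma$ is a polynomial.

For each non-zero coefficient of $\bar\gamma$, lift its minimal polynomial over $k\lser{t}$ to a monic polynomial over the valuation ring of $\ekd$. After a finite extension of $\Omega$ this lift splits, and one of its roots reduces to the given coefficient. These roots are the non-zero coefficients of $\gamma$.
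\end{proof}

In order to work in co-ordinates we need one more observation.

\begin{lem}\label{free} Every $\nabla$-module $M$ over $A^\dagger$ is free.
\end{lem}

\begin{proof} The Tate algebra $A_1=\ek\tate{x}$ is a principal ideal domain with no non-zero proper ideal stable under $\partial_x$. The annihilator of the torsion submodule of $M\otimes A_1$ is non-zero and stable under $\partial_x$, so $M\otimes A_1$ is free. Since $A^\dagger$ is dense in $A_1$ and being a basis is an open condition, there is a map $(A^\dagger)^n\rightarrow M$ which becomes bijective over $A_1$. It is injective because $A^\dagger\subset A_1$.

Its cokernel is finitely generated and vanishes over $A_1$, so the annihilator $I$ of the cokernel satisfies $IA_1=A_1$. By density, $I$ contains an element $1-h$ with $h\in A^\dagger$ of norm less than $1$ in $A_1$, and hence in $A_\rho$ for $\rho>1$ close to $1$. This element is a unit by Lemma \ref{sum}, so the cokernel is zero.
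\end{proof}

In Theorem \ref{line} we may thus write $M=(A^\dagger)^n$ and $\nabla=\partial_x+H$, with $H$ a matrix over $A^\dagger$. Then $M\otimes_{\ekd}\ek$ is the subspace $(\ek A^\dagger)^n$ of $M'=A^n$.

\begin{prop}\label{global} In the situation of Theorem \ref{line}, if $f\in A^n$ and $\nabla f\in(\ek A^\dagger)^n$, then $f\in(\ek A^\dagger)^n$.
\end{prop}

\begin{proof} Choose $\rho>1$ such that $H$ has entries in $A_\rho^\dagger$, $f\in A_\rho^n$ and $\nabla f\in(\ek A_\rho^\dagger)^n$. Let $\gamma$ and $L^\dagger$ be as in Lemma \ref{poly}, so that $L\subset\Omega$. Choose $\alpha<r<\beta<1$, with $\alpha$ so close to $1$ that $\alpha^{-d}<\rho$, and that the matrix of the above basis of $M'\otimes\cur{R}'$ and its inverse both converge on $\alpha\leq\norm{u}<1$. Put $S=L\tate{\alpha,\beta}$ and $T=L\tate{r,r}$.

We first pull back to the annulus. We have $\gamma=cu^d(1-h)$, where $c\in L^\dagger$, $\norm{c}=1$, $h\in S^\dagger$ and $\norm{h}\leq\beta$. By Lemma \ref{sum}, $g=\gamma^{-1}$ lies in $S^\dagger$, and $\norm{g}=\alpha^{-d}<\rho$. Thus
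$$ a=\sum_{m\geq0}a_mx^m\;\longmapsto\; a(g)=\sum_{m\geq0}a_mg^m $$
maps $A_\rho$ to $S$, and by the same lemma it maps $A_\rho^\dagger$ to $S^\dagger$. On the pullback of $M'$ the derivation $u\partial_u$ acts as $D=u\partial_u+ug'H(g)$, which therefore satisfies the hypotheses of Proposition \ref{local}. By the chain rule $D(f(g))=ug'\cdot(\nabla f)(g)$ lies in $(LS^\dagger)^n$, and so
$$ f(g)\in(LT^\dagger)^n. $$

We now recover $f$ from $f(g)$. Fix $1<\rho'<r^{-d}$, write $\Res$ for the coefficient of $u^{-1}$, and define an $L$-linear map
$$ \tau:T\rightarrow L\tate{0,\rho'},\qquad\tau(\phi)=\frac1d\sum_{m\geq0}\Res(\phi\,\gamma^{m-1}\gamma')\,x^m. $$
Since $\norm{\gamma}=r^d$ in $T$, the $m$th term has norm $O((r^d\rho')^m)$, so the series converges. If $\phi\in T^\dagger$, then for $\eta$ close to $1$ the terms grow at most exponentially for $\Norm{\cdot}_\eta$. Hence Lemma \ref{sum} gives
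$$ \tau(T^\dagger)\subset L\tate{0,\rho'}^\dagger=A_{\rho'}^\dagger\otimes_{\ekd}L^\dagger. $$
Moreover $\Res(\gamma^{-1}\gamma')=d$, while $\gamma^{l-1}\gamma'=(\gamma^l/l)'$ has no residue for $l\neq0$. It follows that $\tau(a(g))=a$ for all $a\in A_\rho$. Therefore $f=\tau(f(g))$ is a finite sum $\sum_i\lambda_if_i$ with $\lambda_i\in L$ and $f_i\in(A^\dagger)^n$. Applying an $\ek$-linear retraction $L\rightarrow\ek$ to all coefficients, we may take $\lambda_i\in\ek$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}] Proposition \ref{global} shows that the base change map is bijective on $H^0$ and injective on $H^1$. For surjectivity it is enough to show that $\ek[x]^n$ maps onto $H^1(M')$.

By Theorem \ref{finite}, $\nabla A^n$ has a finite dimensional complement $\Lambda$ in $A^n$. Let $\mathrm{pr}:A^n\rightarrow\Lambda$ be the projection, and choose $\rho>1$ with $H$ and $\Lambda$ defined over $A_\rho$. For $i\geq1$ consider the Banach space
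$$ E_i=\big\{(a,b,\lambda)\in A_\rho^n\times A_{\rho^{1/i}}^n\times\Lambda\;\big|\;a=\nabla b+\lambda\big\}. $$
The images of the first projections $E_i\rightarrow A_\rho^n$ cover $A_\rho^n$. By Baire's theorem one of these images is not meagre, and by the open mapping theorem that projection is surjective and open. As $\lambda=\mathrm{pr}(a)$ on $E_i$, the map $\mathrm{pr}$ is continuous on $A_\rho^n$. Hence $\mathrm{pr}(\ek[x]^n)$ is a dense subspace of $\Lambda$, and so equals $\Lambda$.
\end{proof}

\section{Base change and finiteness for smooth curves}

It remains to pass from the affine line to an arbitrary smooth curve.

\begin{theo}\label{curves} Suppose that $X$ is a smooth curve over $k\lser{t}$ and $\cur{F}\in F\text{-}\mathrm{Isoc}^\dagger(X/\ekd)$. Then for every $i$ the natural map
$$ H^i_\rig(X/\ekd,\cur{F})\otimes_{\ekd}\ek\rightarrow H^i_\rig(X/\ek,\hat{\cur{F}}) $$
is bijective, and $H^i_\rig(X/\ekd,\cur{F})$ has finite dimension over $\ekd$.
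\end{theo}

We recall from \cite{rclsf1} how these objects are defined. One chooses a smooth and proper frame $(X,Y,\mathfrak{P})$: an open immersion of $X$ into a proper $k\pow{t}$-scheme $Y$, and a closed immersion of $Y$ into a flat $\pi$-adic formal $\cur{V}\pow{t}$-scheme $\mathfrak{P}$ of finite type, smooth around $X$. Frames exist for smooth curves, these being quasi-projective. The tube $]X[$ is the set of points of the adic space $\mathfrak{P}_K$ whose rank one generisation specialises into $X$, and it is closed in the open subspace $]Y[$. The isocrystal $\cur{F}$ is realised by a coherent module with connection, relative to $\cur{V}\pow{t}$, on a neighbourhood of $]X[$, and $\mathbf{R}\Gamma_\rig(X/\ekd,\cur{F})$ is the cohomology of the restriction of its de Rham complex to $]X[$. The open locus $\norm{t}=1$ is the generic fibre of the base change of the frame to $\cur{O}_{\ek}$, and restriction to this locus defines $\hat{\cur{F}}$ and the base change map. None of this depends on the frame.

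The next lemma will give us very simple frames. Its proof begins like that of the local structure theorem for \'etale morphisms. It ends with Nagata's substitution from the proof of Noether normalisation, with the exponent divisible by $p$ so as to preserve \'etaleness, as in the trick of Abhyankar used in \cite{etale}.

\begin{lem}\label{plane} Write $F=k\lser{t}$. Every closed point $\xi$ of a smooth curve $X/F$ has an open neighbourhood of the form $\Spec F[x,y]/(P)$, where
$$ P=y^e+(\text{terms of total degree less than }e) $$
for some $e\geq1$, and $\partial_yP$ is invertible modulo $P$.
\end{lem}

\begin{proof} We may assume that $X$ is affine and integral, with an \'etale map $z:X\rightarrow\A^1_F$. Then $X$ is open in $\Spec R$, where $R$ is the integral closure of $F[z]$ in $F(X)$, a finite $F[z]$-algebra. Let $\mathfrak{p}\subset F[z]$ be the image of $\xi$. We have $R/\mathfrak{p}R=F(\xi)\times R'$, with $F(\xi)$ separable over $F[z]/\mathfrak{p}$. Choose $w\in R$ which maps to a non-zero primitive element of $F(\xi)$ and to $0$ in $R'$.

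Then $R[w^{-1}]/\mathfrak{p}R[w^{-1}]=F(\xi)$, so the finite inclusion $F[z,w^{\pm1}]\subset R[w^{-1}]$ is surjective modulo $\mathfrak{p}$. By Nakayama's lemma, its cokernel is supported at finitely many closed points of the integral curve $\Spec F[z,w^{\pm1}]$, none of them above $\mathfrak{p}$. Likewise only finitely many points of $\Spec R[w^{-1}]$ lie outside $X$, none of them above $\mathfrak{p}$. So for a suitable $s\in F[z]\setminus\mathfrak{p}$, the scheme $U=\Spec R[(sw)^{-1}]$ is a neighbourhood of $\xi$ in $X$, and $\cur{O}(U)=F[z,w^{\pm1},s^{-1}]$.

Put $y=(sw)^{-1}$. The ring $F[z,y]$ contains $w^{-1}=sy$. It contains $w$, since $w$ is integral over $F[z]$ and so lies in $F[z,w^{-1}]$. It then contains $s^{-1}=wy$. Thus $z$ and $y$ generate $\cur{O}(U)$, and $U$ is a plane curve $P_0(z,y)=0$.

Finally, let $l>\deg P_0$ be a multiple of $p$, and put $x=z+y^l$ and $P=P_0(x-y^l,y)$. A monomial $z^iy^j$ of $P_0$ contributes a polynomial with top homogeneous part $\pm y^{li+j}$, and the exponents $li+j$ are distinct. Hence a scalar multiple of $P$ has the required shape. Since $dx=dz$ generates $\Omega^1_{U/F}$, we have $\cur{O}(U)/(\partial_yP)\cong\Omega^1_{U/F[x]}=0$.
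\end{proof}

\begin{prop}\label{planecase} The base change map is bijective when $X=\Spec k\lser{t}[x,y]/(P)$ with $P$ as in Lemma \ref{plane}.
\end{prop}

\begin{proof} After multiplying $y$ by a power of $t$ and rescaling $P$, we may assume that $P$ has coefficients in $k\pow{t}$. Lift it to $\tilde P\in\cur{V}\pow{t}[x,y]$ of the same shape. The projective plane curve defined by $\tilde P$ misses the point at infinity of the $y$-axis, so $x$ makes it finite and flat over $\P^1_{\cur{V}\pow{t}}$. Let $\mathfrak{P}$ be its $\pi$-adic completion and $Y$ its reduction modulo $\pi$. Then $X\subset Y$ is the inverse image of $\A^1_{k\lser{t}}$, and $x$ is \'etale along $X$. So $(X,Y,\mathfrak{P})$ is a smooth and proper frame, with $]Y[\;=\mathfrak{P}_K$.

The tube of $\A^1_{k\lser{t}}$ in $(\widehat{\P}^1_{\cur{V}\pow{t}})_K$ is the intersection of the affinoid opens
$$ V_m=\{\,\norm{t^m}\geq\norm{\pi},\ \norm{\pi x^m}\leq1\,\} $$
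(compare \cite[Proposition 2.6]{rclsf1}). Writing $V_m'=V_m\cap\{\norm{t}=1\}$, we have
$$ \mathrm{colim}_m\,\cur{O}(V_m)=A^\dagger,\qquad\mathrm{colim}_m\,\cur{O}(V_m')=A. $$
The inverse image $\tilde V_m\subset\mathfrak{P}_K$ of $V_m$ is affinoid, with ring $\cur{O}(V_m)[y]/(\tilde P)$. The $\tilde V_m$ form a decreasing sequence of quasi-compact opens in a spectral space, with intersection $]X[$. They are therefore cofinal among the neighbourhoods of $]X[$, and cohomology on $]X[$ is the colimit of cohomology on the $\tilde V_m$.

The discriminant of $\tilde P$ with respect to $y$ reduces to a unit of $k\lser{t}[x]$, that is, to a non-zero constant. By Lemma \ref{sum} it is a unit of $A^\dagger$. So for $m\gg0$ the map $\tilde V_m\rightarrow V_m$ is finite \'etale, $dx$ is a basis for the differentials on $\tilde V_m$, and $\cur{F}$ is realised on $\tilde V_m$. For such an $m$,
$$ M=\Gamma(\tilde V_m,\cur{F})\otimes_{\cur{O}(V_m)}A^\dagger $$
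is a $\nabla$-module over $A^\dagger$. Coherent sheaves on affinoids are acyclic, and their sections over smaller affinoids are obtained by extension of scalars. Passing to the colimit over the $V_m$ and over the $V_m'$ thus identifies the base change map with
$$ H^i(M)\otimes_{\ekd}\ek\rightarrow H^i(M\otimes_{A^\dagger}A), $$
both sides being zero for $i\neq0,1$. Now $M\otimes_{A^\dagger}A$ is the $\nabla$-module of the classical pushforward of $\hat{\cur{F}}$ along the finite \'etale map $x:X\rightarrow\A^1_{k\lser{t}}$, and this pushforward is an overconvergent $F$-isocrystal over $\ek$ \cite[\S2.6]{tsuzuki}. Hence Theorem \ref{line} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}] Fix a frame $(X,Y,\mathfrak{P})$. For each open $U\subset X$, let $C(U)$ be the cone of
$$ \mathbf{R}\Gamma_\rig(U/\ekd,\cur{F})\otimes_{\ekd}\ek\rightarrow\mathbf{R}\Gamma_\rig(U/\ek,\hat{\cur{F}}), $$
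computed with the frame $(U,Y,\mathfrak{P})$. The tubes $]U[$ are closed in $]Y[$, and their formation commutes with finite unions and intersections. We therefore have exact Mayer--Vietoris sequences
$$ H^{i-1}(C(U_1\cap U_2))\rightarrow H^i(C(U_1\cup U_2))\rightarrow H^i(C(U_1))\oplus H^i(C(U_2)). $$
We show by induction on $i$ that $H^i(C(U))=0$ for all $U$, this being clear for $i<-1$. If it holds in degree $i-1$, then the second arrow above is always injective. By Lemma \ref{plane} and Proposition \ref{planecase}, every $U$ is a finite union of opens on which $C$ is acyclic, and so $H^i(C(U))=0$. Taking $U=X$ proves base change, and finite dimensionality then follows from Theorem \ref{finite}.
\end{proof}

\begin{rem} The Frobenius structure was used only over $\ek$. Theorem \ref{curves} therefore holds for every $\cur{F}\in\mathrm{Isoc}^\dagger(X/\ekd)$ such that $\hat{\cur{F}}$ admits a Frobenius structure.
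\end{rem}

\end{document}
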